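\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Tropical mirrors of Pfaffian Calabi--Yau varieties and a counterexample in codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study B\"ohm's tropical mirror construction for Calabi--Yau varieties in projective space. For general intersections of Pfaffian varieties and hypersurfaces, of arbitrary dimension and matrix size, we extend the first order tropical mirror to an explicit flat family. Its general fiber is birational to a smooth Calabi--Yau manifold whose Hodge numbers mirror the stringy Hodge numbers of the given variety.

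We also show that B\"ohm's mirror conjecture is false in general. A smooth threefold of degree $17$ in $\PP^7$ has a degeneration which satisfies all its hypotheses, but whose mirror special fiber does not deform to any Calabi--Yau variety.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The basic test for a mirror pair $X,X^\circ$ of Calabi--Yau varieties of dimension $d$ is the identity of stringy $E$-functions
\begin{equation}\label{dual}
E_{st}(X;u,v)=(-u)^dE_{st}(X^\circ;u^{-1},v).
\end{equation}
Batyrev and Borisov \cite{BB} proved it for complete intersections given by nef partitions. To go beyond complete intersections, B\"ohm \cite{B07,B11} starts from a degeneration $\XX$, with ideal $I$, of $X$ to a union of toric strata of a toric Fano variety $Y$. His construction has three steps:
\begin{itemize}
\item The weights selecting the special fiber as initial ideal form a polytope $\nabla$, which defines a toric variety $Y^\circ$.
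\item The faces of $\nabla$ in the tropical variety of $I$ form a complex $B(I)$, which defines a union of strata $X_0^\circ\subset Y^\circ$.
\item The toric divisors of $Y$ prescribe a first order deformation of $X_0^\circ$.
\end{itemize}
He shows that this recovers the Batyrev--Borisov mirror. Outside that case he treats three Pfaffians by computer: an elliptic curve and the threefolds of degrees $14$ and $13$ in $\PP^6$. There the mirror is extended beyond first order only after a contraction of $Y^\circ$. He conjectures \cite[\S9.12]{B07} that, under five conditions on $\XX$, the flat family with the prescribed tangent direction always has a mirror of $X$ as general fiber.

For degree $14$ the Hodge numbers of the mirror are due to R\o dland \cite{Ro}, and the enumerative predictions were verified by Tj\o tta \cite{Tj}. For degree $13$, Kanazawa \cite{Ka} found the Picard--Fuchs equation and Fausk \cite{Fa} the Euler number. Kanazawa and Kapustka \cite{Kp} also propose mirrors of further Pfaffian threefolds. In higher dimensions Borisov and Libgober \cite{BL} compare the stringy Hodge numbers of linear Pfaffians with those of their double mirrors, without constructing a mirror. On the negative side, Batyrev \cite{Ba17} found singular toric hypersurfaces for which a duality of non-reflexive polytopes violates (\ref{dual}).

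Our first result treats Pfaffians of all sizes and dimensions, together with their intersections.

\begin{theorem}\label{A}
Let $X\subset\PP^n$ be a Calabi--Yau variety of dimension $d\ge2$ which is an intersection of any number of general hypersurfaces of degree at least $2$ and general Pfaffian varieties. Here a Pfaffian variety is cut out by the submaximal Pfaffians of a skew symmetric matrix of odd size at least $5$ with entries of positive degree. Let $\XX$ be the monomial degeneration of Section \ref{degen}.
\begin{enumerate}
\item[(a)] The complex $B(I)$ is a $d$-sphere, and the first order tropical mirror extends to an explicit flat family $\XX^\circ\subset Y^\circ\times\Spec\CC[t]$.
\item[(b)] The general fiber $X^\circ$ of $\XX^\circ$ is a Calabi--Yau variety, birational to a smooth projective Calabi--Yau manifold $\tilde X$.
\item[(c)] The identity (\ref{dual}) holds, that is, $h^{p,q}_{st}(X)=h^{d-p,q}(\tilde X)$ for all $p,q$.
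\end{enumerate}
\end{theorem}

The equations of the mirror are those of Coxeter's frieze patterns. For example, for a linear $\ell\times\ell$ matrix on $\PP^{\ell-1}$ the mirror compactifies
\[
\begin{pmatrix}y_\ell&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}y_1&-1\\1&0\end{pmatrix}=-1,\qquad y_1\cdots y_\ell=q.
\]
Our second result disproves the conjecture, already for smooth threefolds in projective space.

\begin{theorem}\label{B}
There is a monomial degeneration of smooth Calabi--Yau threefolds of degree $17$ in $\PP^7$ which satisfies the five conditions of \cite[\S9.5]{B07} and has $H^3(X_0^\circ,\OO)=0$. Hence no flat projective family with special fiber $X_0^\circ$ has a Calabi--Yau general fiber.
\end{theorem}

In this example $B(I)$ is not a sphere, contrary to an assertion in \cite[\S9.10]{B07}. Theorem \ref{A} concerns Hodge numbers. We do not prove the isomorphism of $A$- and $B$-models which the conjecture also predicts for that class.

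The sections are arranged as follows. Each numbered statement in them comes after the argument that proves it.

\textbf{Section \ref{pre}} recalls the construction and some standard tools.

\textbf{Section \ref{con}} computes $B(I)$ for Pfaffians and proves Theorem \ref{A}(a).

\textbf{Section \ref{smooth}} obtains $\tilde X$ by resolving an anticanonical pencil, as is done for Landau--Ginzburg models in \cite{Pr}, and expresses its Hodge numbers by a zeta function.

\textbf{Section \ref{stringy}} evaluates this function and finishes the proof of Theorem \ref{A}. It is a $p$-adic version of a cellular integral of Brown \cite{Br}. Its symmetry is modeled on an identity of Zudilin \cite{Zu}, and the evaluation uses the interpolation method of Izergin and Korepin.

\textbf{Section \ref{counter}} proves Theorem \ref{B}, and \textbf{Section \ref{persp}} lists what remains open.

\section{Prerequisites}\label{pre}

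A Calabi--Yau variety is a normal projective variety with Gorenstein canonical singularities, trivial canonical sheaf and $h^i(\OO)=0$ for $0<i<d$.

\subsection{The tropical mirror construction in projective space}

Let $S$ be the coordinate ring of $\PP^n$, let $M$ be the lattice of Laurent monomials of degree $0$, and let $N=\ZZ^{n+1}/\ZZ(1,\dots,1)$ be its dual. The ray generator of a variable $x$ is $\rho_x\in N$. We represent $w\in N_\RR$ by the weight vector with smallest coordinate $0$, and call a variable of weight $0$ a \emph{zero variable}. The weight of a Laurent monomial $m$ is $w(m)$.

Let $I\subset S[t]$ define a degeneration of Calabi--Yau varieties of codimension $\kappa$ to the Stanley--Reisner ideal $I_0$ of a $d$-sphere. Divide the $t$-linear terms of the reduced standard basis by the corresponding generators of $I_0$. This gives a set of characters $\Xi\subset M$, and we put
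\[
\nabla=\{w\in N_\RR\mid w(\delta)\ge-1\text{ for all }\delta\in\Xi\}.
\]
A character with $w(\delta)=-1$ is \emph{tight} at $w$. Initial forms consist of the terms of lowest weight, where $t$ has weight $1$. The complex $B(I)$ consists of the faces of $\nabla$ whose initial ideal contains no monomial. B\"ohm's conditions are:
\begin{enumerate}
\item[(1)] The Gr\"obner cone of $I_0$ meets $\{w_t=0\}$ only in $0$.
\item[(2)] This cone is the cone over $\nabla$, and for $F\in B(I)$ all lattice points of the dual face $F^*$ lie in $\Xi$.
\item[(3)] All characters in $\Xi$ deform the toric boundary, that is, have squarefree denominators.
\item[(4)] Each component of the special fiber lies on exactly $\kappa$ toric divisors.
\item[(5)] Each facet of $B(I)$ lies in exactly $\kappa$ facets of $\nabla$.
\end{enumerate}
Condition (4) is automatic in $\PP^n$. The range of $F$ in (2) is left implicit in \cite[\S9.5]{B07}. It cannot be all faces of $\nabla$: in B\"ohm's basic example $I_0=\langle x_1x_2,x_0x_3\rangle$, the lattice point $x_0x_3/(x_1x_2)$ of $\partial\nabla^*$ is not in $\Xi$.

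For sufficiently divisible $h$, the torus characters $\chi^w$ with $w\in h\nabla\cap N$ are homogeneous coordinates on $Y^\circ$. Those with $w\notin hB(I)$ cut out $X_0^\circ$. In the formulation of \cite{B11}, the first order mirror is defined modulo $t^2$ by
\begin{equation}\label{first}
\chi^w+t\sum_{x\,:\,w+\rho_x\in h\nabla}a_x\chi^{w+\rho_x}\qquad(w\notin hB(I)),
\end{equation}
with general $a_x\in\CC$.

\subsection{Degenerations with a fixed format}\label{format}

Our ideals arise by substituting forms of prescribed positive degrees for the variables, called \emph{entries}, of a fixed graded Cohen--Macaulay ideal. Suppose that substituting monomials or zero turns its generators into those of $I_0$, without changing the codimension. Suppose also that each entry has a Laurent monomial $o$ attached to it, equal to the substituted monomial when that is nonzero, and that the generators are homogeneous for this multigrading.

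A monomial $m$ is \emph{active} in an entry if adding $tm$ to the entry changes the ideal modulo $t^2$. We add to each entry $t$ times a general combination of its active monomials. Then $\Xi$ is the set of the corresponding characters $m/o$, and in our cases $\nabla$ will be bounded. We also add $t^r$ times a general form, with $r$ so large that all $m/o$ lie in the interior of $r\nabla^*$. This makes the general fiber a general member of the format.

The resulting family is flat over $\CC[[t]]$, because the resolution of the format specializes. A term of order $t^j$ in the generator which deforms $m_0\in I_0$ has the form $t^jm_0\delta$ with $\delta\in j\nabla^*$. Hence the generators are a standard basis for all weights in $\nabla$. Their $t$-linear terms outside $I_0$ survive reduction, so we obtain:

\begin{lemma}\label{groebner}
The Gr\"obner cone of $I_0$ is the cone over $\nabla$. For $w\in\nabla$, the initial ideal is obtained by keeping only the tight terms among those added to the entries.
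\end{lemma}

\subsection{Unions of toric strata}\label{strata}

Let $Z\subset Y^\circ$ be the reduced union of the strata given by a subcomplex $B$ of $\nabla$. Intersections of such unions are reduced, and the structure sheaf of a complete toric variety has no higher cohomology. So Mayer--Vietoris gives
\[
H^i(Z,\OO_Z)=H^i(B,\CC).
\]
If $B$ is a sphere, the toric face ring of the cone over $B$ is Gorenstein and is isomorphic, as a graded module, to its canonical module \cite[\S\S4, 6]{IR}. Then $Z$ is Gorenstein and $\omega_Z\cong\OO_Z$.

\subsection{$E$-polynomials and $p$-adic integrals}

Put $\LL=uv$. We expand rational functions of $\LL$ in $\LL^{-1}$, and write $O(j)$ for terms of total degree at most $j$ in $u,v$.

Let $\bigcup D_j$ be a simple normal crossing divisor on a smooth projective $r$-fold over $\mathbb Q$, whose open strata $D_J^\circ$ have classes in $\ZZ[\LL]$. Let a function $f$ and an $r$-form $\Omega$ have divisors $\sum N_jD_j$ and $\sum(\nu_j-1)D_j$. For almost all primes $p$, Denef's formula \cite{Df} states that
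\begin{equation}\label{denef}
p^r\int|f|^s|\Omega|=\sum_JE(D_J^\circ)\big|_{\LL=p}\prod_{j\in J}\frac{p-1}{p^{\nu_j+N_js}-1}
\end{equation}
if all $\nu_j+N_js>0$. The integral is over the $\mathbb Q_p$-points. The same holds for a product of powers of several functions.

\section{The tropical mirror construction for intersections of Pfaffians}\label{con}

\subsection{The degeneration}\label{degen}

We call each hypersurface or matrix defining $X$ a \emph{block}. In a Pfaffian block of size $\ell=2k+1$, the entry $(a,b)$ has degree $e_a+e_b\ge1$, where $e_a\in\frac12\ZZ$. Indices are taken modulo $\ell$, and we put $m_i=e_i+e_{i+1}$.

By \cite{BE}, the Calabi--Yau condition says that the degrees of the hypersurfaces and all the $m_i$ add up to $n+1$. So we can split the variables into \emph{groups} of these sizes. A hypersurface degenerates to the product $\xi$ of its group. In a Pfaffian block let $\xi_i$ be the product of the $i$-th group. The matrix degenerates to the skew symmetric matrix with entries $\xi_i$ at $(i,i+1)$ and zero at all other pairs. Its Pfaffian omitting $j$ is
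\[
P_j=\pm\,\xi_{j+1}\xi_{j+3}\cdots\xi_{j-2},
\]
and these monomials define an ideal of codimension $3$.

View the indices as the vertices of a cycle, in which edge $i$ joins $i$ and $i+1$. Two vertices bound exactly one arc of odd length. If it runs from $a$ to $b$, we attach to the entry $(a,b)$ the Laurent monomial
\[
\xi_{ab}=\xi_a\xi_{a+1}^{-1}\xi_{a+2}\cdots\xi_{b-1}.
\]
Section \ref{format} now defines $\XX$. An \emph{odd triple} is a set of three vertices cutting the cycle into three arcs of odd length.

\subsection{The polytope $\nabla$}\label{nabla}

In a hypersurface block every pure power is active, so $w(\xi)\le h$ on $h\nabla$.

Consider a Pfaffian block. As $\ell$ is odd, there are unique numbers $\theta_a=\theta_a(w)$ with $w(\xi_i)=\theta_i+\theta_{i+1}$. They satisfy $w(\xi_{ab})=\theta_a+\theta_b$.

The derivative of $P_j$ with respect to the entry $(a,b)$ vanishes at $t=0$ unless $\{a,b,j\}$ is an odd triple. In that case it is, up to sign, the product of the $\xi_i$ over the perfect matching of the other vertices. Its product with a power of a variable $x$ lies in $I_0$ only if $x=\xi_i$ for an edge joining two of $a,b,j$. Letting $j$ vary, we see that $x^{e_a+e_b}$ is active unless $x=\xi_i$ and $\{a,b\}$ is one of $\{i,i+1\}$, $\{i-1,i+1\}$, $\{i,i+2\}$. Apply this to a zero variable of $w\in h\nabla$. It gives
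\begin{equation}\label{pair}
\theta_a+\theta_b\le h,
\end{equation}
except possibly when $\{a,b\}=\{j-1,j+1\}$ and every zero variable is $\xi_{j-1}$ or $\xi_j$. In particular $\nabla$ is bounded.

Suppose (\ref{pair}) holds for all pairs. If some $\theta_a>h/2$, then all others are less than $h/2$. Otherwise consider the set of $a$ with $\theta_a=h/2$. If it is nonempty and contains no odd triple, then exactly one of its gaps is odd. So it lies in $\{j+1,j+3,\dots,j-2,j\}$ for some $j$.

Suppose (\ref{pair}) fails for $\{j-1,j+1\}$. The only other pairs for which it can fail are $\{j,j\pm2\}$. Hence
\[
\theta_b\le h-\max(\theta_{j-1},\theta_{j+1})<h/2\quad\text{for }b\ne j\pm1.
\]
If moreover $\theta_{j-1}=\theta_{j+1}$, then $w(\xi_{j-1})=w(\xi_j)=0$. Collecting the cases:

\begin{lemma}\label{cases}
For $w\in h\nabla$, each Pfaffian block satisfies one of the following.
\begin{enumerate}
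\item[(0)] All $\theta_a\le h/2$, with equality on an odd triple.
\item[(i)] For some $j$, all pairs avoiding $j$ have $\theta_a+\theta_b<h$.
\item[(ii)] We have $\max\theta_a=h/2$, and for some $j$ the maximum is not attained at any of $j+2,j+4,\dots,j-1$.
\item[(iii)] For some $j$, all pairs which avoid $\{j-1,j+1\}$ or contain $j$ have $\theta_a+\theta_b<h$.
\end{enumerate}
\end{lemma}

\subsection{The Bergman subcomplex}\label{bergman}

Let $h=1$. An entry $(a,b)$ has a tight term only if $\theta_a+\theta_b\ge1$. In case (i) the initial form of $P_j$ is therefore a monomial. The same holds in case (ii), by expanding along the rows $j-1,j-3,\dots,j+2$. In case (iii) it holds for $P_{j+1}$, by expanding along row $j$. A hypersurface with $w(\xi)<1$ also has a monomial initial form. So $B(I)$ lies in the set $\Lambda\subset\RR^{n+1}$ of vectors which satisfy (0) in every Pfaffian block and $w(\xi)=1$ in every hypersurface block.

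By Gale's evenness condition, the complements of odd triples are the facets of the cyclic polytope of dimension $\ell-3$ with $\ell$ vertices. Using the coordinates $\phi_a=\frac12-\theta_a\ge0$, we see that $\Lambda$ is a cone over a $d$-sphere. As its vertex we take the point where each variable has weight $1/m$, with $m$ the size of its group. All groups have weight at most $1$ on $\Lambda$. So each ray from the vertex leaves the positive orthant in exactly one point. These points form a $d$-sphere $\Sigma$ with $B(I)\subset\Sigma\subset\nabla$.

On a maximal cone of $\Lambda$, no two nonconstant coordinates are proportional. This is clear if one of them lies in a group of size at least $2$. For groups of size one the coordinates are $1-\phi_i-\phi_{i+1}$, and it holds because an odd triple has no gap of length $2$. Hence a general point $w\in\Sigma$ has exactly one zero variable $x_0$, and in each Pfaffian block $\theta_a=\frac12$ holds on exactly one odd triple.

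At such a point there are exactly $\kappa$ tight characters $r_1,\dots,r_\kappa$. They are $x_0^{\deg\xi}/\xi$ for each hypersurface, and $x_0^{e_a+e_b}/\xi_{ab}$ for the three arcs of each triple. The latter are active because an edge joining two vertices of the triple has weight $1$.

Let $O_j$ be the set of variables other than $x_0$ in the denominator of $r_j$. It is nonempty since $w(r_j)=-1$. As the arcs have no edge in common,
\begin{equation}\label{unimod}
\langle r_i,\rho_x\rangle=-\delta_{ij}\ \ (x\in O_j),\qquad \langle r_i,\rho_x\rangle\ge0\ \ (x\notin\textstyle\bigcup O_j).
\end{equation}
So the $r_j$ span a unimodular cone and can take arbitrary values on the torus.

We can therefore make the initial hypersurface equations vanish at a point of the torus, together with the binomial Pfaffians of the three arcs in each initial matrix. Eliminating the interior vertices of the arcs leaves a zero $3\times3$ matrix, so the initial matrix has rank $\ell-3$. Thus $w\in B(I)$ by Lemma \ref{groebner}. Since $B(I)$ is closed:

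\begin{proposition}\label{sphere}
The complex $B(I)$ is the $d$-sphere $\Sigma$.
\end{proposition}

\subsection{Frieze varieties}

We recall some classical facts, see \cite{MG}. Put
\[
\eta(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix},\qquad V_\ell=\{c\in\CC^\ell\mid\eta(c_\ell)\cdots\eta(c_1)=-1\}.
\]
Let $z_1,\dots,z_\ell\in\PP^1$ satisfy $z_i\ne z_{i+1}$ cyclically. As $\ell$ is odd, they lift to vectors $v_i$ with $\det(v_i,v_{i+1})=1$ and $v_{i+\ell}=-v_i$, uniquely up to a common sign. Then $v_{i+1}=c_iv_i-v_{i-1}$ with $c_i=\det(v_{i-1},v_{i+1})$. This identifies $V_\ell$ with the space of such configurations modulo $PGL_2$. It is smooth and irreducible of dimension $\ell-3$.

The determinant $\det(v_{a-1},v_{b+1})$ is the continuant $K(c_a,\dots,c_b)$. It is the signed sum of the monomials obtained from $c_a\cdots c_b$ by deleting disjoint pairs $c_{i-1}c_i$. From $v_{i+\ell}=-v_i$ we get three relations on $V_\ell$:
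\begin{equation}\label{rel}
\begin{gathered}
K(c_{j+1},\dots,c_{j-2})=1,\qquad K(c_{j+1},\dots,c_{j-1})=0,\\
K(c_{j+2},\dots,c_{j-3})=c_{j-1}c_j-1.
\end{gathered}
\end{equation}

Take a coordinate $y_x$ for each variable $x$, and let $c_i=\sum_{x\mid\xi_i}y_x$. Define $W\subset(\CC^*)^{n+1}$ by $c\in V_\ell$ for each Pfaffian block and $\sum_{x\mid\xi}y_x=1$ for each hypersurface. Then $W$ is smooth, irreducible and affine of dimension $d+1$. Put
\[
f=\prod_xy_x.
\]

\subsection{The mirror degeneration}

Let $\XX^\circ\subset Y^\circ\times\Spec\CC[t]$ be the closure of the preimage of $W$ under the isogeny $y_x=ta_x\chi^{\rho_x}$. The function $f$ is not constant, as its divisor in Section \ref{compact} shows, so $\XX^\circ$ is flat. Its general fiber compactifies a general fiber of $f$.

We first bound the special fiber. Let $w\in h\nabla$ be a lattice point outside $hB(I)$. Then some hypersurface has $w(\xi)<h$, or some Pfaffian block is in case (i), (ii) or (iii). Take the equation of that hypersurface, or respectively the first, second or third relation in (\ref{rel}). It has the form $1=\sum n_\gamma y^\gamma$ with $\gamma\ge0$ and $|\gamma|>0$. We claim that $w+\gamma\in h\nabla$ for all its terms.

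As $\gamma\ge0$, only the inequalities of this block are in question. The hypersurface case is clear. For a Pfaffian it suffices to show that each pair has $\gamma(\xi_{ab})\le0$ or $(w+\gamma)(\xi_{ab})\le h$. For a monomial of $c_{i-1}c_i$, the vector $\theta(\gamma)$ is the unit vector $1_i$. For a monomial of $c_1\cdots c_\ell$, it is constant $\frac12$. Deleting pairs only lowers $\theta(\gamma)$. The three cases are as follows.
\begin{enumerate}
\item[(i)] Here $\theta(\gamma)\le\frac12-1_j$. The sums $\theta_a+\theta_b$ for pairs containing $j$ do not increase. The others are integers less than $h$ and increase by at most $1$.
\item[(ii)] Here $\theta(\gamma)\le1_{j+2}+1_{j+4}+\dots+1_{j-1}$. The differences of the $\theta_a(w)$ are integers, so $\theta(w+\gamma)\le h/2$.
\item[(iii)] Here $\theta(\gamma)\le\frac12-1_{j-1}-1_{j+1}$ or $\theta(\gamma)=1_j$. Only sums which are less than $h$ can increase, and by at most $1$.
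\end{enumerate}
This proves the claim. So $\chi^w=\sum n_\gamma a^\gamma t^{|\gamma|}\chi^{w+\gamma}$ is a linear relation among homogeneous coordinates on $\XX^\circ$. Hence the special fiber is a closed subscheme of $X_0^\circ$.

Now let $F$ be a facet of $B(I)$. By (\ref{unimod}), a neighborhood of its open stratum is the product of that stratum with $\CC^\kappa$, with coordinates $\zeta_j$ dual to the $r_j$. For $x\in O_j$ we have $\chi^{\rho_x}=g_x/\zeta_j$, where the $g_x$ are distinct characters of the stratum. Substitute $\zeta_j=t\zeta_j'$. Then $y_x=a_xg_x/\zeta_j'$ for $x\in O_j$, and all other $y_x$ are divisible by $t$.

Put $s_j=\sum_{x\in O_j}y_x$. At $t=0$, every second $c_i$ along each arc vanishes. Since $\eta(c)\eta(0)\eta(c')=-\eta(c+c')$, the equation of a Pfaffian block with arcs $1,2,3$ becomes
\[
(-1)^{k-1}\eta(s_3)\eta(s_2)\eta(s_1)=-1.
\]
This has the solution $s_1=s_2=s_3=(-1)^{k-1}$, at which the product map to $SL_2$ is \'etale. A hypersurface gives $s_j=1$. By the implicit function theorem, $\XX^\circ$ contains a graph
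\begin{equation}\label{graph}
\zeta_j\equiv\pm t\sum_{x\in O_j}a_xg_x\pmod{t^2}
\end{equation}
near a general point of the stratum. The sign depends only on the block. So the special fiber contains every component of the reduced scheme $X_0^\circ$, and equals it.

For $w\notin hB(I)$, the section $\chi^w/t$ is therefore regular on $\XX^\circ$. By (\ref{graph}) it vanishes on the component $F$ unless $\chi^w$ is locally a unit times a single $\zeta_j$. In that case it restricts to $\pm\sum_{x\in O_j}a_x\chi^{w+\rho_x}$, and regularity forces these exponents into $hF$. By (\ref{unimod}) no other $w+\rho_x$ lies in $hF$. After changing signs of the $a_x$, this is (\ref{first}). We have proved:

\begin{theorem}\label{family}
The flat family $\XX^\circ$ has special fiber $X_0^\circ$ and induces the first order tropical mirror.
\end{theorem}

\begin{remark}
The equations of the contracted mirrors of degrees $14$ and $13$ in \cite[\S\S10.4, 10.5]{B07}, divided by their leading monomials, become continuant relations after renaming and changes of sign. Thus $\XX^\circ$ recovers these families birationally.
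\end{remark}

\section{A smooth model of the mirror}\label{smooth}

\subsection{Compactification}\label{compact}

Consider the geometric invariant theory quotient of $(\PP^1)^\ell$ by $PGL_2$, in which at most $k$ points coincide. It is smooth and projective and contains $V_\ell$. The divisors $\{z_i=z_{i+1}\}$ and $C_i=\{z_{i-1}=z_{i+1}\}$ form locally a product of graphic hyperplane arrangements, one for each cluster of coinciding points. The irreducible flats correspond to edges and to $2$-connected induced subgraphs.

A cluster misses two consecutive indices, so its graph does not wrap around the cycle. At most one edge crosses any gap. Hence the irreducible flats are the $C_i$ and the loci $z_a=\dots=z_{b-1}$ for intervals with between $2$ and $k$ elements. Blow up the latter in order of increasing dimension. By \cite{DP} we get a smooth projective variety $\bar V_\ell$ with a simple normal crossing divisor. Its components are the $C_i$ and one divisor $D_{ab}$ for each nonadjacent pair, and $V_\ell=\bar V_\ell\setminus\bigcup D_{ab}$.

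Write $z_{ab}=z_a-z_b$. For $s_1,\dots,s_\ell$ with integral pairwise sums we have
\begin{equation}\label{master}
\prod_ic_i^{s_i+s_{i+1}}=\pm\prod_iz_{i-1,i+1}^{s_i+s_{i+1}}\,z_{i,i+1}^{-s_i-s_{i+2}}.
\end{equation}
Indeed, the right side has degree $0$ in each point, so it can be evaluated on the $v_i$. Its order along $C_i$ is $s_i+s_{i+1}$. Its order along $D_{ab}$ is
\[
\sum_{i=a+1}^{b-2}(s_i+s_{i+1})-\sum_{i=a}^{b-2}(s_i+s_{i+2})=-s_a-s_b.
\]
The invariant form $\prod dz_i/\prod z_{i-1,i+1}$ induces a volume form $\Omega_\ell$ on the quotient. An interval of $j$ elements contributes discrepancy $j-2$ and $j-2$ poles. So the divisor of $\Omega_\ell$ is $-\sum C_i$.

Let $\sigma_i$ be the canonical section of $\OO(C_i)$. For each $i$ form the $\PP^{m_i-1}$-bundle
\[
\Big\{\sum_{x\mid\xi_i}\tilde y_x=\sigma_i\tilde y_\infty\Big\}\subset\PP(\OO\oplus\OO(C_i)^{m_i}),\qquad y_x=\frac{c_i\,\tilde y_x}{\sigma_i\,\tilde y_\infty},
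\]
and take the fiber product over $\bar V_\ell$. For a hypersurface do the same over a point, with $c=\sigma=1$. The product over all blocks is a smooth projective compactification $\bar W$ of $W$.

Its boundary consists of the divisors $\tilde y_x=0$, the divisors $\tilde y_\infty=0$ and the preimages of the $D_{ab}$. These have normal crossings. Indeed, if some $\tilde y_x\ne0$ in a group, it can be eliminated. Otherwise $\tilde y_\infty\ne0$, and the $\tilde y_x$ replace $\sigma_i$ as local coordinates.

The function $f$ has simple zeros along the divisors $\tilde y_x=0$. It has poles along all other boundary components, of orders $m_i$ and $e_a+e_b$. For each group take the form $\prod'dy_x'/\prod y_x'$ on $\sum y_x'=1$, where $y_x'=y_x/c_i$ and one differential is omitted. Let $\Omega$ be the product of these forms and the $\Omega_\ell$. Locally over $C_i$, its factors $dc_i/c_i$ and $\prod'dy'_x/\prod y'_x$ combine to $\prod dy_x/y_x$. Hence the divisor of $\Omega$ is minus the zero divisor of $f$.

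\subsection{The anticanonical pencil}

Blow up the intersection of a zero component $D$ of $f$ with a polar component of order $m$. Along the exceptional divisor, $f$ has a pole of order $m-1\ge0$ and $\Omega$ has order $0$. The sum of the orders of the polar divisors meeting $D$ drops, where the exceptional divisor counts as one divisor. Treating the zero components one after another, we obtain a morphism
\[
\pi:\tilde W\to\PP^1
\]
extending $f$. The fiber $\pi^{-1}(0)$ is a reduced anticanonical divisor with simple normal crossings. By adjunction, a general fiber $\tilde X$ is smooth with trivial canonical bundle.

All boundary strata in these constructions can be cut into locally trivial fibrations built from complements of hyperplane arrangements. So they have classes in $\ZZ[\LL]$, and the cohomology of $\tilde W$ is of type $(p,p)$.

On $\bar W$ all residues of $df/f$ are nonzero. So it does not vanish along the boundary as a logarithmic form, and blowing up strata preserves this. The singular locus of a fiber of $\pi$ over $\CC^*$ is therefore a compact subvariety of the affine variety $W$, hence finite.

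Let $i\ne d$. The monodromy on $H^i(\tilde X)$ is trivial around the critical values in $\CC^*$, and unipotent around $0$. It is semisimple by \cite[4.2.6]{De}, hence trivial. By \cite[4.1.1]{De}, the map $H^i(\tilde W)\to H^i(\tilde X)$ is onto. So $\tilde X$ is connected, and its cohomology outside degree $d$ is of type $(p,p)$. In particular $\tilde X$ is a Calabi--Yau manifold.

By Proposition \ref{sphere} and Section \ref{strata}, the scheme $X_0^\circ$ is Gorenstein with $\omega\cong\OO$ and $H^1(\OO)=0$. The general fiber $X^\circ$ is then also Gorenstein with $\omega\cong\OO$. It is integral and birational to $\tilde X$. For a resolution $g:X'\to X^\circ$, the subsheaf $g_*\omega_{X'}$ of $\omega_{X^\circ}\cong\OO$ has a nonzero section, so it is all of $\omega_{X^\circ}$. By Kempf's criterion \cite[Lemma 5.12]{KM}, the variety $X^\circ$ is normal with rational, hence canonical, singularities. Finally, $X^\circ$ and $\tilde X$ have the same discrepancies on a common resolution, so \cite{Ba98} gives:

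\begin{theorem}\label{model}
The variety $X^\circ$ is Calabi--Yau and birational to the Calabi--Yau manifold $\tilde X$, and $E_{st}(X^\circ)=E(\tilde X)$.
\end{theorem}

\subsection{Hodge numbers}

By the above we can write
\begin{equation}\label{cross}
E(\tilde X)=\sum_{j=0}^d\alpha_j^\circ\LL^j+(-1)^d\sum_{j=0}^d\beta_j^\circ u^jv^{d-j},
\end{equation}
where both sequences are symmetric under $j\mapsto d-j$.

Let $Z(T)\in\mathbb Q(\LL,T)$ be the right side of (\ref{denef}) for $(\tilde W,f,\Omega)$, with $\LL=p$ and $T=p^{-s}$. A zero component contributes the factor $(\LL-1)T/(1-T)$. A polar component of order $m$ contributes $(\LL-1)/(\LL T^m-1)$, which is regular at $T=1$ and vanishes at $T=\infty$. A horizontal component contributes $1$. Let
\[
\psi=\sum_{J\ne\emptyset}E(D_J^\circ)(1-\LL)^{|J|-1},
\]
where the sum is over the strata of $\pi^{-1}(0)$ alone. Since zeros and poles are disjoint,
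\[
\Res_{T=1}Z\frac{dT}T=(1-\LL)\psi,\qquad Z(\infty)=E(\pi^{-1}\CC^*)+(1-\LL)\psi.
\]
By \cite{St}, $\psi$ is the $E$-polynomial of the limit mixed Hodge structure. Its Hodge filtration has the same dimensions as that of $\tilde X$. As $\psi$ is a polynomial in $\LL$, it equals $\sum(\alpha_j^\circ+(-1)^d\beta_j^\circ)\LL^j$.

Over the set $U\subset\CC^*$ of regular values, $R^i\pi_*\mathbb Q$ is constant for $i\ne d$, and $H_c^*(U,R^d\pi_*\mathbb Q)$ has weights at most $d+2$. A singular fiber over $\CC^*$ has the cohomology of $\tilde X$ in degrees greater than $d+1$. Hence $E(\pi^{-1}\CC^*)=(\LL-1)E(\tilde X)+O(d+2)$, and we get:

\begin{proposition}\label{Bside}
The zeta function satisfies
\begin{align*}
\frac1{1-\LL}\Res_{T=1}Z\frac{dT}T&=\sum_j\big(\alpha_j^\circ+(-1)^d\beta_j^\circ\big)\LL^j,\\
\frac{(-1)^{d+1}Z(\infty)}{\LL-1}&=\sum_j\beta_j^\circ\LL^j+O(d).
\end{align*}
\end{proposition}

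\section{The stringy $E$-function}\label{stringy}

\subsection{The zeta function of a frieze variety}

Put $G(T)=(1-\LL T)/(1-T)$ and
\[
\Phi_\ell(\eps_1,\dots,\eps_\ell)=\frac1{\LL(\LL+1)}\Big(\sum_a\prod_{b\ne a}\frac{G(\eps_a/\eps_b)}{G(\eps_a\eps_b)}-1\Big).
\]
For $\LL=p$ and $\eps_a=p^{-s_a}$ let
\[
J_\ell=p^{\ell-3}\int\prod_i|c_i|^{s_i+s_{i+1}}|\Omega_\ell|,\qquad\Psi_\ell=\frac{J_\ell}{\prod_iG(\eps_i\eps_{i+1})}.
\]
In particular $J_3=1$. By (\ref{denef}), $J_\ell$ is a rational function of $\LL$ and the $\eps_a$. The divisor $C_i$ contributes the factor $(\LL-1)\eps_i\eps_{i+1}/(1-\eps_i\eps_{i+1})$, and $D_{ab}$ contributes $(\LL-1)/(\LL\eps_a\eps_b-1)$. We show that $\Psi_\ell=\Phi_\ell$.

By (\ref{master}), the integrand with respect to $\prod dz_i$ modulo $PGL_2$ is
\[
\prod_i|z_{i-1,i+1}|^{s_i+s_{i+1}-1}\,|z_{i,i+1}|^{-s_i-s_{i+2}}.
\]
We use the beta integral \cite[Ch.~2, \S2]{GGP}. Put $\Gamma(a)=(1-p^{a-1})/(1-p^{-a})$, so that $\Gamma(a)\Gamma(1-a)=1$ and $\Gamma(a)=-p^{a-1}G(p^{-a})$. For $a,b,c>0$ with sum $1$,
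\begin{equation}\label{star}
\int|z-z_1|^{a-1}|z-z_2|^{b-1}|z-z_3|^{c-1}\,dz=\frac{\Gamma(a)\Gamma(b)\Gamma(c)}{|z_{23}|^a|z_{13}|^b|z_{12}|^c}.
\end{equation}

\paragraph{Symmetry.}
Let $\ell\ge5$, let all $s_a\in(0,\frac12)$, and suppose $\gamma=s_{i+1}-s_i>0$. Replace the four factors of the integrand which involve $z_i$ by
\begin{multline*}
|z-z_{i-2}|^{s_{i-1}+s_i-1}\,|z-z_{i-1}|^{-s_{i-1}-s_{i+1}}\,|z-z'|^{\gamma-1}\\
\times|z'-z_{i+1}|^{-s_{i+1}-s_{i+2}}\,|z'-z_{i+2}|^{s_i+s_{i+2}-1}\,|z_{i+1,i+2}|^\gamma.
\end{multline*}
Integrating over $z'$ by (\ref{star}) restores the integrand, with $z_i=z$. Integrating over $z$ gives the integrand for the vector $s'$ in which $s_i$ and $s_{i+1}$ are exchanged, with $z_i=z'$. All integrands are positive, so Fubini's theorem gives
\[
\frac{\Gamma(s_i+s_{i+2})}{\Gamma(s_{i+1}+s_{i+2})}J_\ell(s)=\frac{\Gamma(s_{i-1}+s_i)}{\Gamma(s_{i-1}+s_{i+1})}J_\ell(s').
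\]
Hence $\Psi_\ell$ is symmetric in the $\eps_a$.

\paragraph{Recursion.}
Let $s_i+s_{i+1}$ decrease to $0$, with $|s_i|<\frac18$ and the remaining $s_a$ in $(\frac18,\frac38)$. By (\ref{denef}), $(1-\eps_i\eps_{i+1})J_\ell$ tends to $(p-1)p^{\ell-4}$ times the residue integral over $C_i$.

On $C_i$ we have $z_{i-1}=z_{i+1}$. So we can integrate over $z_i$ by (\ref{star}), with exponents $s_{i-1}+s_i$, $s_{i+1}+s_{i+2}$ and $1-s_{i-1}-s_{i+2}$. What remains is the integrand of $J_{\ell-2}$, with $z_i,z_{i+1}$ and $s_i,s_{i+1}$ deleted. The limit is therefore
\[
(1-\LL)\,\frac{G(\eps_{i-1}\eps_i)\,G(\eps_{i+1}\eps_{i+2})}{G(\eps_{i-1}\eps_{i+2})}\,J_{\ell-2}.
\]
Thus $\Psi_\ell$ restricts to $\Psi_{\ell-2}$ on $\eps_i\eps_{i+1}=1$. The same holds for $\Phi_\ell$: the summands $i$ and $i+1$ vanish, and in every other summand the factors with these two indices cancel.

\paragraph{Interpolation.}
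After multiplication by $\prod_{a<b}(1-\LL\eps_a\eps_b)$, both functions become symmetric polynomials of degree at most $\ell-1$ in each $\eps_a$. For $\Psi_\ell$ this follows from (\ref{denef}). For $\Phi_\ell$, the poles at $\eps_a=\eps_b$ cancel by symmetry, and each summand stays bounded as $\eps_a$ tends to $0$ or $\infty$.

For $\ell=3$ both functions vanish on $\eps_a\eps_b=1$. For $\ell\ge5$ they agree there by induction. Hence
\[
\Psi_\ell-\Phi_\ell=\lambda\prod_{a<b}\frac{1-\eps_a\eps_b}{1-\LL\eps_a\eps_b}
\]
with $\lambda$ independent of the $\eps_a$. For $\ell=3$ both functions tend to $\LL^{-3}$ when $\eps_1\gg\eps_2\gg\eps_3\gg1$, so $\lambda=0$. For $\ell\ge5$ restrict to a general line through the point where all $\eps_a=\LL^{-1/2}$. There $\Psi_\ell$ has a pole of order at most $(\ell-3)+\ell$, and $\Phi_\ell$ one of order at most $2\ell-2$. The product has a pole of order $\binom\ell2\ge2\ell$. So again $\lambda=0$, and:

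\begin{proposition}\label{identity}
We have $\Psi_\ell=\Phi_\ell$ for all odd $\ell\ge3$.
\end{proposition}

Formula (\ref{denef}) shows that $\Psi_\ell$ has a limit when all products $\eps_a\eps_b$ tend to infinity. Computing it from $\Phi_\ell$ with $\eps_1\gg\dots\gg\eps_\ell\gg1$ gives
\begin{equation}\label{limit}
\Phi_\ell(\infty)=\frac{1-\LL^{1-\ell}}{\LL(\LL^2-1)}.
\end{equation}

Let $\Phi(T)$ be the product of $\Phi_\ell(T^{e_1},\dots,T^{e_\ell})$ over the Pfaffian blocks and of $1/G(T^m)$ over the hypersurfaces, where $m$ is the degree. In the coordinates $c_i$ and $y_x'$, the integral defining $Z$ splits into the $J_\ell$ and one factor for each group. By iterating the beta integral, the factor of a group of size $m$ is
\[
p^{m-1}\frac{\Gamma(s)^m}{\Gamma(ms)}=(-1)^{m-1}\frac{G(T)^m}{G(T^m)}.
\]
The number of groups is congruent to $\kappa$ modulo $2$, hence:

\begin{proposition}\label{zeta}
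We have $Z(T)=(-1)^{d+1}G(T)^{n+1}\Phi(T)$.
\end{proposition}

\subsection{Intersections of Pfaffians}

Borisov and Libgober \cite[\S\S3, 4]{BL} show that the locus of skew forms of odd size and corank at least $3$ has terminal Gorenstein singularities. It has a log resolution which is Zariski locally trivial over the rank strata, and a form $A$ contributes
\[
\sigma(A)=\frac{\LL^{\dim\ker A-1}-1}{\LL^2-1}=\frac{E(\PP\ker A)-1}{\LL(\LL+1)}
\]
to the stringy $E$-function. For a hypersurface let $\sigma$ be its indicator function. General blocks are transversal to all products of rank strata. So $E_{st}(X)$ is the integral over $\PP^n$ of the product of the functions $\sigma$, with respect to the $E$-polynomial. In particular it is a polynomial.

Expand the product using the second expression for $\sigma(A)$. Each term is, up to its coefficient, the $E$-polynomial of a variety of points of $\PP^n$ lying on the hypersurfaces, together with lines in the kernels of some of the matrices. Such a variety is the zero locus of a general section of a globally generated bundle on a fiber product of projective bundles, so it is smooth.

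Let $H$ be the hyperplane class. At the $a$-th coordinate section of one projective bundle, the relative tangent bundle has Chern roots $(e_a-e_b)H$, $b\ne a$. The bundle of equations has roots $(e_a+e_b)H$. In the Hirzebruch--Riemann--Roch formula for $E(\,\cdot\,;u,1)$, a tangent root $x$ contributes $xG(e^{-x})$, and a root of the bundle of equations contributes $1/G(e^{-x})$, with $\LL=u$. Localization along the fibers thus gives exactly the sum in the definition of $\Phi_\ell$. With $T=e^{-H}$ we get
\begin{equation}\label{genus}
E_{st}(X;u,1)=\frac{-1}{1-\LL}\Res_{T=1}G(T)^{n+1}\Phi(T)\frac{dT}T\,\Big|_{\LL=u}.
\end{equation}

For the terms of high degree we adapt the Cayley hypersurface argument of \cite[\S5]{BL}. For a cone $C$ and a linear form $\lambda$, put
\[
\langle C,\lambda\rangle=E(C\cap\{\lambda=0\})-E(C\cap\{\lambda=1\}).
\]
All nonzero fibers of $\lambda$ are isomorphic. It follows that this symbol is multiplicative for products of cones and sums of forms.

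For a Pfaffian block let $C$ be the cone of nonzero decomposable bivectors, of dimension $2\ell-3$. The corresponding difference for the function $A(v,v')$ on all pairs of vectors equals $\LL^{\ell+\dim\ker A}$. The dependent pairs contribute $\LL^\ell+\LL(\LL^\ell-1)$, and the others form an $SL_2$-bundle over $C$. With (\ref{limit}) this gives
\[
\sigma(A)=\Phi_\ell(\infty)+\LL^{-\ell}\langle C,A\rangle.
\]
For a hypersurface with equation $\lambda$ we have $\sigma=\LL^{-1}+\LL^{-1}\langle C,\lambda\rangle$, with $C=\CC^*$.

Multiply out and integrate over $\PP^n$. The constant terms give $E(\PP^n)\Phi(\infty)$. For a nonempty set $R$ of blocks, the integral of the product of their symbols is $\LL E(H_R)-E(Y_R)$. Here $Y_R$ is the bundle over $\PP^n$ with fiber $(\prod_RC)/\CC^*$, and $H_R$ is the zero locus of the sum of the forms.

All entries have positive degree. So $Y_R$ is a smooth locally closed subvariety of a projective space, and $H_R$ is a general hyperplane section. By the quasi-projective Lefschetz theorem \cite[II.1.2]{GM}, we have $H^i(Y_R)\cong H^i(H_R)$ for $i<\dim H_R$. Poincar\'e duality then gives
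\[
\LL E(H_R)-E(Y_R)=O(\dim H_R+2)=O\Big(n+\sum_R\dim C\Big).
\]
Taking the coefficients into account, a Pfaffian in $R$ changes the bound $n$ by $(2\ell-3)-2\ell=-3$, and a hypersurface in $R$ changes it by $-1$. Blocks outside $R$ change it by $-6$ and $-2$. So all these terms are $O(d)$, hence:

\begin{proposition}\label{Aside}
We have $E_{st}(X)=\LL^{n+1}\Phi(\infty)/(\LL-1)+O(d)$.
\end{proposition}

\subsection{Mirror duality}

By Proposition \ref{Aside} and Poincar\'e duality for $E_{st}$ \cite{Ba98}, the polynomial $E_{st}(X)$ has the shape (\ref{cross}), with symmetric sequences $\alpha_j,\beta_j$. Insert Proposition \ref{zeta} into Proposition \ref{Bside}, and compare with (\ref{genus}) and Proposition \ref{Aside}. This gives
\[
\alpha_j+(-1)^d\beta_j=\beta_j^\circ+(-1)^d\alpha_j^\circ\ \ \text{for all }j,\qquad\alpha_j=\beta_j^\circ\ \ \text{for }j>d/2.
\]
So $\alpha_j=\beta_j^\circ$ and $\beta_j=\alpha_j^\circ$ for $j\ne d/2$. For even $d$, the coefficients of $\LL^{d/2}$ in the two $E$-functions agree. Together with Theorem \ref{model}, this completes the proof of Theorem \ref{A}:

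\begin{theorem}
We have $E_{st}(X;u,v)=(-u)^dE_{st}(X^\circ;u^{-1},v)$.
\end{theorem}

\section{A counterexample of degree $17$ in $\PP^7$}\label{counter}

\subsection{Setup}

The notation of this section is independent of Sections \ref{con}--\ref{stringy}. Let
\[
S=\CC[b_1,b_2,b_3,c_1,c_2,c_3,v_1,v_2],
\]
and let $\{i,j,k\}=\{1,2,3\}$. Take a $3\times4$ matrix $R$ and a column $g$ of four entries, all linear, and a quadric $Q$. Let $R^{(a)}$ be $R$ without column $a$. The equations
\begin{equation}\label{KMeq}
Rg=0,\qquad Qg_a=(-1)^a\det R^{(a)}\quad(a=1,\dots,4)
\end{equation}
are a Gorenstein format of codimension $4$ \cite{KuM}. Four of them have independent differentials wherever $g\ne0$, $Q\ne0$ or $R$ has rank at least $2$. The remaining locus has codimension $11$ in the space of entries. So by Bertini's theorem a general member in $\PP^7$ is smooth. These are the Calabi--Yau threefolds of degree $17$ in \cite[Table 1, no.~4]{CGKK}.

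Substituting $R=(\operatorname{diag}(b_1,b_2,b_3)\mid0)$, $g=(c_1,c_2,c_3,0)^t$ and $Q=v_1v_2$ gives
\[
I_0=\langle\,b_ic_i,\ v_1v_2c_i\ (i=1,2,3),\ b_1b_2b_3\,\rangle.
\]
This is the ideal of a $3$-sphere. To obtain it, subdivide the facet $b_1b_2b_3$ of the octahedron by a new vertex, and take the simplicial wedge at that vertex. Let $\XX$ be the degeneration of Section \ref{format}.

Write $\beta_i=w(b_i)$, $\gamma_i=w(c_i)$, $\nu=w(v_1v_2)$ and $\beta=\beta_1+\beta_2+\beta_3$. Differentiating (\ref{KMeq}) gives the following characters of the monomials $m$ added to each entry. The \emph{slack} of an entry is the number $1-w(o)$.
\[
\begin{array}{l|l|l|l}
\text{entry}&\text{character}&\text{inactive }m&\text{slack}\\\hline
R_{ii}&m/b_i&b_i&1-\beta_i\\
g_i&m/c_i&c_i&1-\gamma_i\\
Q&m/(v_1v_2)&v_1v_2,\,b_1c_1,\,b_2c_2,\,b_3c_3&1-\nu\\
R_{ij}&mc_j/(b_ic_i)&b_j&1+\gamma_j-\beta_i-\gamma_i\\
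R_{i4}&mb_jb_k/(v_1v_2c_i)&b_i,\,c_j,\,c_k&1+\beta_j+\beta_k-\nu-\gamma_i\\
g_4&mv_1v_2/(b_1b_2b_3)&c_1,\,c_2,\,c_3&1+\nu-\beta
\end{array}
\]
On $\nabla$, a slack is nonnegative whenever a power of some zero variable is active in that entry. Hence $\beta_i,\gamma_i,\nu\le1$, and $\nabla$ is bounded. Lemma \ref{groebner} and the table give conditions (1), (3) and the first part of (2).

\subsection{Bergman subcomplex}

Let $w\in B(I)$ and $\mu=\min\gamma_i$. In each generator of $I$, the monomial from $I_0$ must tie in weight with another term.

In the generator of $b_ic_i$, every other term has weight at least $1+\beta_i$ or at least $1+\mu$. So $\gamma_i=1$ or $\beta_i+\gamma_i\ge1+\mu$. In particular $\beta_j=0$ implies $\gamma_j=1$. The slack of $R_{ij}$ is therefore nonnegative even if $b_j$ is the only zero variable. This gives $\beta_i+\gamma_i\le1+\mu$, hence
\begin{equation}\label{gam}
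\gamma_i=\min(1,1+\mu-\beta_i),\qquad\max(\beta_1,\beta_2,\beta_3,\mu)=1.
\end{equation}

Suppose $\mu<1$, say $\beta_1=1$ and $\gamma_1=\mu$. A tie in the generator of $v_1v_2c_1$ requires $\nu=1$ or $\nu+\mu\ge\beta$. Some zero variable is active in $R_{14}$, because $\gamma_1\le\gamma_2,\gamma_3$. So $\nu+\mu\le\beta$.

Suppose $\mu=1$. The slack of $g_4$ gives $\nu\ge\beta-1$. If some $\beta_i=1$, the slack of $R_{i4}$ gives equality. Otherwise equality is forced by a tie in the generator of $b_1b_2b_3$. In all cases
\begin{equation}\label{nu}
\nu=\min(1,\beta-\mu).
\end{equation}

Parametrize the solutions of (\ref{gam}) and (\ref{nu}) by $\alpha_i=\beta_i-\mu$ and $\tau=w(v_1)-w(v_2)$. Then $\mu=1-\max(0,\alpha_1,\alpha_2,\alpha_3)$ and $\nu=\min(1,2\mu+\sum\alpha_i)$. The eight coordinates of $w$ are
\[
\beta_i=\mu+\alpha_i,\qquad\gamma_i=\min(1,1-\alpha_i),\qquad w(v_{1,2})=\tfrac12(\nu\pm\tau).
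\]
They are concave piecewise linear functions on $\RR^4$, positive at the origin, and simultaneously nonnegative only on a bounded set. So the solutions with smallest coordinate $0$ form the boundary $\Sigma$ of a convex $4$-polytope, and $B(I)\subset\Sigma$.

The point with all $\beta_i=1$, all $\gamma_i=0$, $w(v_1)=1$ and $w(v_2)=0$ lies on $\Sigma$. It is not in $\nabla$, since the active character $v_1v_2^2/(b_1b_2b_3)$ has weight $-2$ there. Hence:

\begin{proposition}\label{hole}
The complex $B(I)$ is a proper closed subpolyhedron of a $3$-sphere. In particular $H^3(B(I),\CC)=0$.
\end{proposition}

\subsection{Facets}

Cut $\Sigma$ into three-dimensional pieces according to which of $\beta_1,\beta_2,\beta_3,\mu$ equals $1$ and which variable has weight $0$. By symmetry there are two cases.

Let $\mu=1$. The zero variable is some $b_i$ or $v_a$, and the piece meets $\nabla$ in the set $\beta\le2$. There the slacks of $g_1,\dots,g_4$ vanish. The other slacks are $1-\beta_i$ or $2-\beta$, which are positive at a general point.

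Let $\beta_1=1$. The zero variable is $b_2$, $b_3$, $c_1$ or some $v_a$. For $\{j,k\}=\{2,3\}$, writing $s_+=\max(s,0)$, the slacks are
\[
\begin{array}{lll}
R_{11}:\ 0,&g_j:\ (\beta_j-\mu)_+,&R_{j1}:\ (\mu-\beta_j)_+,\\
g_1:\ 1-\mu,&Q:\ (\mu-\beta_2-\beta_3)_+,&R_{14}:\ (\beta_2+\beta_3-\mu)_+,\\
R_{jj}:\ 1-\beta_j,&R_{1j}:\ \gamma_j-\mu,&R_{jk}:\ (\mu-\beta_j)_++\gamma_k-\mu,
\end{array}
\]
together with $\beta_k+(1-\nu)+(1-\gamma_j)$ for $R_{j4}$ and $\min(1-\mu,1-\beta_2-\beta_3)$ for $g_4$. Only the last can be negative. The piece meets $\nabla$ in the set
\[
\beta_2+\beta_3\le1+\min(w(v_1),w(v_2)).
\]
At a general point of this set no character of $g_4$ is tight, and exactly four slacks vanish. They are that of $R_{11}$, one of $g_j,R_{j1}$ for each $j$, and one of $Q,R_{14}$.

In both cases the piece meets $\nabla$ in a three-dimensional set, convex in its parameters. A general point of this set has a single zero variable $x$. So exactly four characters are tight there, namely those of the powers of $x$ in the four entries of slack $0$. The table shows that they are active. Each involves a variable which the other three do not, so they are linearly independent.

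We can therefore solve the four corresponding binomial equations on the torus. For the initial entries this gives one of three situations:
\begin{itemize}
\item $g_1=g_2=g_3=0$, the last column of $R$ vanishes, and $Qg_4=\det R^{(4)}$;
\item $Q=0$, the first row of $R$ vanishes, and $Rg=0$;
\item $g_2=g_3=g_4=0$, the first column of $R$ vanishes, and $Qg_1=-\det R^{(1)}$.
\end{itemize}
Each implies (\ref{KMeq}). So these general points lie in $B(I)$, and:

\begin{proposition}
The complex $B(I)$ equals $\Sigma\cap\nabla$. It is pure of dimension $3$ and satisfies condition (5).
\end{proposition}

\subsection{Dual complex}

Let $\delta\ne0$ be a lattice point of $\nabla^*$. All exponents occurring in $\Xi$ are at least $-1$. So $\delta$ has squarefree denominator, and it is a convex combination of characters in $\Xi$ whose denominators are multiples of that of $\delta$. By the table, the possibilities for the denominator of $\delta$ are these.
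\begin{itemize}
\item It is a single variable. All quotients of two distinct variables lie in $\Xi$.
\item It is divisible by $b_jb_k$ or by $v_ac_i$. Then only the entry $g_4$, respectively $R_{i4}$, contributes. Its active characters are the vertices of a unimodular simplex, so $\delta\in\Xi$.
\item It is $b_ic_i$. The contributing numerators satisfy $\deg_{c_j}+\deg_{c_k}\ge1$, $\deg_{b_j}\le\deg_{c_k}$ and $\deg_{b_k}\le\deg_{c_j}$. Every quadratic numerator with these properties occurs in the table, so $\delta\in\Xi$.
\item It is $v_1v_2$. Then $\delta\in\Xi$ or $\delta=b_ic_i/(v_1v_2)$. In the second case $w(\delta)\ge0$ on $B(I)$, since $\beta_i+\gamma_i\ge1\ge\nu$. So $\delta$ lies in no face dual to a face of $B(I)$.
\end{itemize}
This completes condition (2).

\subsection{Mirror special fiber}

By Section \ref{strata} and Proposition \ref{hole}, we have $H^3(X_0^\circ,\OO)=0$. By semicontinuity, the general fiber of any flat projective deformation of $X_0^\circ$ has $h^3(\OO)=0$. A Calabi--Yau threefold has $h^3(\OO)=1$. This proves Theorem \ref{B}:

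\begin{theorem}
The degeneration $\XX$ satisfies conditions (1)--(5), and $X_0^\circ$ is not a flat limit of Calabi--Yau varieties.
\end{theorem}

\section{Perspectives}\label{persp}

Any corrected form of the conjecture must exclude the example of Section \ref{counter}, for instance by assuming that $B(I)$ is a sphere. We do not know whether this suffices when $X$ is smooth. For the varieties of Theorem \ref{A} we have constructed one extension of the first order mirror. We have not classified the other extensions, nor compared the $A$- and $B$-models.

\end{document}
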